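\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}

\title[Failure of asymptotic independence for the supermarket model]{Failure of asymptotic independence for the supermarket model with FIFO service}
\author{Claude}
\date{Autonomous unpublished manuscript}

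\begin{document}

\begin{abstract}
In the supermarket model, each job joins the shortest of $d$ queues sampled among $N$. Bramson, Lu and Prabhakar conjectured that, for every service law and every load below one, any fixed number of queues become independent in equilibrium as $N$ grows. We disprove this for the first-in-first-out discipline. For every large $d$, we give an Erlang service law and an interval of loads for which the mean-field equation has a unique fixed point, this point is unstable, and the stationary empirical measure stays away from it. Consequently, the lengths of two given queues remain correlated in the limit.
\end{abstract}

\maketitle

{\footnotesize \textbf{AMS Mathematical Subject Classification:} 60K25, 60K35, 37G15.}

\tableofcontents

\section{Introduction}

The supermarket model is the standard model of randomized load balancing. For exponential service times, its large-system limit was found in \cite{VDK,M01}, and its queues are asymptotically independent in equilibrium \cite{G00,LM07}. For other service times, the analysis usually rests on the \emph{ansatz} of Bramson, Lu and Prabhakar \cite{BLP10,BLP12}. It asserts that this independence holds for every $d\geq2$, every load below one, every service law and every local non-idling service discipline. For the first-in-first-out (FIFO) discipline, it is proved in \cite{BLP12} when the hazard rate is decreasing, and also when the load is small. Our main result, Theorem \ref{th:cov}, shows that the ansatz is false for FIFO queues with Erlang service times. It follows from an instability of the mean-field equation (Theorem \ref{th:unstable}) which the finite system inherits (Theorem \ref{th:escape}).

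Here is the model. Jobs arrive at rate $\lambda N$, where $\lambda<1$, according to a Poisson process. Each job samples $d$ distinct queues uniformly among $N$ and joins one that holds the fewest jobs, ties being broken uniformly. Each queue serves its jobs in order of arrival. A service consists of $r$ independent exponential stages of rate $r$, so it has mean one. The state of a queue is the number $w\in\N$ of stages it still has to perform, and its length is $\lceil w/r\rceil$. We write $m_t=m_t^{(N)}$ for the empirical measure of the $N$ states, $\cL$ for its generator, and $m^{(N)}_\infty$ for a random measure with its invariant law.

For a measure $\mu$ of mass one on $\N$ and $k\geq0$, set
\[
s_k=\mu(\{w:\lceil w/r\rceil\geq k\}),\qquad \lambda_k=\lambda\sum_{i=0}^{d-1}s_k^i\,s_{k+1}^{d-1-i}.
\]
In a large system, $\lambda_k$ is the arrival rate at a queue of length $k$. With $\ee_w$ the unit mass at $w$, the mean-field equation is $\partial_t\mu=F(\mu)$, where
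\begin{equation}\label{eq:F}
F(\mu)=\sum_{w\geq0}\mu(w)\Big[r\un_{w>0}(\ee_{w-1}-\ee_w)+\lambda_{\lceil w/r\rceil}(\ee_{w+r}-\ee_w)\Big].
\end{equation}
It has a unique fixed point $\bar\mu$ among probability measures (Lemma \ref{lem:fixed}). Four limits are in question:
\[
\begin{array}{ccc}
m_t^{(N)}&\underset{t\to\infty}{\stackrel{(a)}{\longrightarrow}}&m_\infty^{(N)}\\
{\scriptstyle(b)}\big\downarrow&&\big\downarrow{\scriptstyle(c)}\\
\mu_t&\underset{t\to\infty}{\stackrel{(d)}{\longrightarrow}}&\bar\mu
\end{array}
\]
The vertical arrows stand for $N\to\infty$. Limits $(a)$ and $(b)$ hold; see \cite{AR19} for $(b)$ with general service laws. The ansatz amounts to $(c)$. We show that $(c)$ and $(d)$ can fail.

Cloez and Thai \cite{CT} treat the same diagram for Fleming--Viot systems. They obtain a Wasserstein contraction when the free motion dominates the interaction. They then observe that the \emph{carr\'e du champ} creates variance at rate $1/N$, and that the contraction keeps this variance from accumulating. Similar ingredients appear here, but we reach the opposite conclusion. The contraction due to service dominates the interaction for long queues, which reduces the stability question to queues holding at most three jobs. There the interaction wins along one pair of modes. A \emph{lower} bound on the carr\'e du champ then shows that these modes are excited and reach a size independent of $N$.

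Throughout the paper, $d$ is large and
\begin{equation}\label{eq:param}
r=\Big\lceil\exp\frac{d}{\log(d/2\pi)}\Big\rceil,\qquad
\lambda=1-\frac{\gamma d}{2r\log d},\qquad \gamma\in[3\pi,5\pi].
\end{equation}
None of these parameters depends on $N$.

\subsection*{Long time behavior}

Set $\theta=d/(100r^2\log d)$. Let $\cX$ be the Banach space of signed measures $\nu$ on $\N$ of mass zero such that
\[
\|\nu\|=\sum_{w\geq1}e^{\theta w}\,|\nu([w,\infty))|<\infty .
\]
For two probability measures, $\|\mu-\mu'\|$ is their Wasserstein distance when $w-1$ and $w$ are placed at distance $e^{\theta w}$. This norm is equivalent to $\sum_we^{\theta w}|\nu(w)|$, with constants at most $r^2$. The map $F$ is a continuous polynomial from $\bar\mu+\cX$ to $\cX$. Let $A=DF(\bar\mu)$.

\begin{theo}[Instability of the fixed point]\label{th:unstable}
For all large $d$ and all $\gamma\in[3\pi,5\pi]$, the operator $A$ has a pair of algebraically simple eigenvalues $z_\gamma,\overline{z_\gamma}$, and the rest of its spectrum lies in $\{\re z<0\}$. Uniformly in $\gamma$, as $d\to\infty$,
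\[
\re z_\gamma=\frac{\pi}{2r}\big(\gamma-4\pi+o(1)\big),\qquad \operatorname{Im}z_\gamma=2\pi+o(1).
\]
There is $\gamma_*=4\pi+o(1)$ such that $\re z_{\gamma_*}=0$ and $\re z_\gamma>0$ for $\gamma>\gamma_*$. At $\gamma=\gamma_*$, the point $\bar\mu$ is stable and attracts a neighborhood of itself uniformly.
\end{theo}

In contrast, the fixed point is globally attracting for hyperexponential service times \cite{VH}. The cause of the instability can be described informally. Under \eqref{eq:param}, service times are almost constant, most queues hold two jobs, and idling is very rare. Each server therefore completes its jobs at an almost fixed phase modulo one, and each idle period delays this phase. The probability of idling depends slightly on the phase. It is larger just before a cluster of completions than just after it, so a cluster attracts the nearby phases. The parameter $\gamma$ compares this attraction with the diffusion of phases caused by the variance $1/r$ of a service time.

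\subsection*{Failure of chaos in equilibrium}

Instability alone does not rule out $(c)$: the system could make short excursions and spend most of its time near $\bar\mu$. The last assertion of Theorem \ref{th:unstable} lets us exclude this.

\begin{theo}[Escape from the fixed point]\label{th:escape}
For all large $d$, there is $\gamma^*>\gamma_*$ with the following property. For each $\gamma\in(\gamma_*,\gamma^*)$, there is $\eta_*>0$ such that
\[
\lim_{N\to\infty}\p\big(\|m^{(N)}_\infty-\bar\mu\|\leq\eta_*\big)=0 .
\]
\end{theo}

\begin{theo}[Persistent correlations]\label{th:cov}
Let $d$ be large and $\gamma\in(\gamma_*,\gamma^*)$. In equilibrium, the lengths $L_1,L_2$ of two given queues satisfy
\[
\liminf_{N\to\infty}\ \sup_{k\geq1}\ \cov\big(\un_{L_1\geq k},\un_{L_2\geq k}\big)>0 .
\]
In particular, the ansatz of Bramson, Lu and Prabhakar is false.
\end{theo}

We know of no earlier counterexample to the ansatz. Oscillations do occur in other mean-field systems. Bena\"im and Le Boudec \cite{BLB} point out that a unique fixed point does not imply independence in equilibrium. Rybko, Shlosman and Vladimirov \cite{RSV} construct networks with several customer classes that violate the Poisson hypothesis. The idea that noise expels a process from an unstable point is classical in stochastic approximation \cite{P90}.

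Our example needs a large $d$ and a load very close to one. It does not decide the case $d=2$, and we do not identify the limit of $m^{(N)}_\infty$.

\subsection*{Two consequences}

Both are stated for the parameters of Theorem \ref{th:cov}. The first says that $(b)$ is not uniform in time, even from the most favorable initial condition.

\begin{coro}[The limits do not commute]\label{cor:limits}
If the initial states are independent with law $\bar\mu$, then $\p(\|m_t^{(N)}-\bar\mu\|\leq\eta_*)$ tends to $1$ when $N\to\infty$ first and $t\to\infty$ next. It tends to $0$ when the limits are taken in the other order.
\end{coro}

The second says that the estimate of \cite[Theorem 1.1]{CT} has no analogue here, even with a multiplicative constant.

\begin{coro}[No uniform contraction]\label{cor:contraction}
There are no constants $C,\varrho>0$ such that, for all $N$, $t$ and initial conditions $m_0,m_0'$, the corresponding processes can be coupled with $\E\|m_t-m_t'\|\leq Ce^{-\varrho t}\|m_0-m_0'\|$.
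\end{coro}

Section \ref{sect:proof} proves the theorems and the corollaries, given two asymptotic computations on the mean-field equation. Section \ref{sect:linear} carries out the first, which locates the spectrum of $A$. Section \ref{sect:critical} carries out the second, which gives the cubic term at $\gamma_*$.

\section{Proof of the main theorems}\label{sect:proof}

In this section, constants may depend on $d$ but not on $N$. We set $b_k=\lambda s_k^d$, so that $\lambda_k(s_k-s_{k+1})=b_k-b_{k+1}$, and $V(w)=e^{100\theta w}$.

\subsection{Preliminary estimates}

\begin{lem}[Moments and noise]\label{lem:noise}
The system has a unique invariant law, which is exchangeable, and $\sup_N\E[m_\infty^{(N)}(V)]<\infty$. Let $\xi_t=m_t-m_0-\int_0^tF(m_s)\,ds$. If $\sup_N\E[m_0(V)]<\infty$, then with probability tending to one,
\begin{equation}\label{eq:noise}
\|\xi_t-\xi_s\|\leq\zeta:=N^{-2/5}\qquad\text{for all }s,t\in[0,N^2]\text{ with }|t-s|\leq1 .
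\end{equation}
\end{lem}

\begin{proof}
The arrival rate at a given queue is at most $d$. It is nonincreasing in the length $k$ of the queue, and its average over the queues is $\lambda$. Comparing sampling with and without replacement, it equals $\lambda_k(m)+O(1/N)$, uniformly in $k$.

Put $\vartheta=100\theta$, so that $r\vartheta\leq(1-\lambda)/4$. Chebyshev's association inequality gives
\begin{equation}\label{eq:drift}
\cL m(V)\leq-c_1m(V)+r,\qquad c_1=r(1-e^{-\vartheta})-\lambda(e^{r\vartheta}-1)\geq r\vartheta(1-\lambda)/2 .
\end{equation}
The empty state is accessible from every state, so the first assertion follows. Under the assumption on $m_0$, we also get $\sup_{N,t}\E[m_t(V)]<\infty$.

Let $W=(\log N)/(25\theta)$, so that $V(W)=N^4$. The expected number of queues above $W$ at time $0$ is $O(N^{-3})$. The expected number of arrivals before time $N^2$ at queues above $W-r$ is $O(N^{-1})$. Hence, with probability tending to one, no queue exceeds $W$, and $\xi$ is carried by $[0,W+r]$.

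Each $\xi_t([w,\infty))$ is the sum of a drift of rate $O(1/N)$ and a martingale with jumps of size $1/N$ at rate $O(N)$. By Freedman's inequality and a union bound, for $w\leq W+r$ all its increments over unit intervals are at most $N^{-0.49}$, with probability tending to one. Since $e^{\theta W}=N^{0.04}$, we obtain \eqref{eq:noise}.
\end{proof}

Fixed points for general service laws are studied in \cite{AgR}. In our case there is a short direct argument.

\begin{lem}[The fixed point]\label{lem:fixed}
Exactly one probability measure $\bar\mu$ satisfies $F(\bar\mu)=0$. It charges every state, satisfies $\bar\mu(V)<\infty$, and is continuous in $\gamma$. Mark its attributes with a bar, and set
\[
u=d(1-\bar s_2),\qquad \varepsilon=(1+\bar\lambda_1/r)^{-r}.
\]
Then $\bar s_1=\lambda$, and uniformly in $\gamma$, as $d\to\infty$,
\begin{equation}\label{eq:fixed}
u\sim\log d,\quad d\bar b_2\to2\pi,\quad \bar\lambda_1\sim\frac du,\quad
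\frac{\varepsilon u}{d^2}\sim\frac{\gamma}{2r},\quad \bar s_k\leq\Big(\frac7d\Big)^{k-2}\ \ (k\geq3).
\end{equation}
\end{lem}

\begin{proof}
As in \eqref{eq:drift}, $F(\mu)(V)\leq-c_1\mu(V)+r$ for probability measures. For small $h>0$, the map $\mu\mapsto\mu+hF(\mu)$ thus preserves the compact convex set of probability measures with $\mu(V)\leq r/c_1$. Schauder's theorem gives a fixed point.

At any fixed point, $r\mu(w)$ equals the rate of arrivals that lead from below $w$ into $[w,\infty)$. Summing over $w>kr$ gives $s_1=\lambda$ and $s_{k+1}\leq b_k$. Induction on $w$ gives $\mu(w)>0$.

Let $\nu_k(i)$ be the rate at which queues reach length $k$ from below with $i$ stages left in the current service. The flow from length $k$ to length $k-1$ equals the opposite flow, so
\begin{equation}\label{eq:level}
b_{k-1}-b_k=\sum_{i=1}^r\nu_k(i)(1+\lambda_k/r)^{-i}+(b_k-b_{k+1})(1+\lambda_k/r)^{-r}.
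\end{equation}
Suppose $\mu$ is known on the lengths below $k$. Then $s_k$ and $\nu_k$ are known, and the right side of \eqref{eq:level} is strictly decreasing in $s_{k+1}\in[0,s_k]$. This determines $s_{k+1}$, and then $\mu$ on the length $k$. Uniqueness follows. Continuity in $\gamma$ follows from uniqueness and compactness.

For $k=1$, \eqref{eq:level} reads $\lambda(1-\lambda^d)=(\lambda-b_2)(1+\lambda_1/r)^{-r}$. The left side is equivalent to $\gamma d^2/(2r\log d)$. Its logarithm is $-d/u_0+O(\log d)$, where $u_0=\log(d/2\pi)$. If $s_2=1-(u_0+t)/d$ with $t$ fixed, the logarithm of the right side is $-d/(u_0+t)+O(1)$. By monotonicity, $u=u_0+o(1)$. The estimates \eqref{eq:fixed} follow, the last one from $\bar s_{k+1}\leq\bar b_k$.
\end{proof}

\begin{lem}[Wasserstein contraction by service]\label{lem:contraction}
Let $A_0$ be the service part of \eqref{eq:F} and $\rho=r(1-e^{-\theta})$. Then $\|e^{tA_0}\|\leq e^{-\rho t}$, and $A-A_0$ is compact. Hence the spectrum of $A$ in $\{\re z>-\rho\}$ consists of isolated eigenvalues of finite multiplicity. Moreover, $r\rho\to\infty$ as $d\to\infty$.
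\end{lem}

\begin{proof}
On the tails $S_w=\nu([w,\infty))$, the operator $A_0$ acts by $S_w\mapsto r(S_{w+1}-S_w)$, and the shift has norm $e^{-\theta}$. This gives the first bound. It is the bound obtained by coupling two queues through a common service clock.

The operator $A-A_0$ maps $\nu$ to
\[
\sum_w\big(\bar\lambda_k\nu(w)+\bar\mu(w)D\lambda_k(\bar\mu)\nu\big)(\ee_{w+r}-\ee_w),\qquad k=\lceil w/r\rceil .
\]
Since $\bar\lambda_k\to0$ and $\bar\mu(V)<\infty$, it is a norm limit of operators of finite rank. The analytic Fredholm theorem gives the claim on the spectrum. Finally, $r\rho\sim d/(100\log d)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:unstable}}

The assertions on the spectrum are Proposition \ref{prop:spectrum}. The eigenvalue $z_\gamma$ is continuous in $\gamma$, and we let $\gamma_*$ be the largest zero of $\re z_\gamma$.

Take $\gamma=\gamma_*$, write $z_\gamma=i\Omega$, and let $q$ be an eigenvector. We use the usual normal form of a Hopf bifurcation \cite{HKW}. There are $\ell\in\C$ and a cubic polynomial $h(\alpha,\beta)=\alpha q+\beta\overline q+\cdots$, real when $\beta=\overline\alpha$, such that
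\begin{equation}\label{eq:normal}
(i\Omega\alpha+\ell\alpha^2\beta)\,\partial_\alpha h+(-i\Omega\beta+\overline\ell\alpha\beta^2)\,\partial_\beta h=F(\bar\mu+h)
\end{equation}
up to terms of degree four. Indeed, the coefficient $h_{jk}$ of $\alpha^j\beta^k$ is found by inverting $i(j-k)\Omega-A$ when $|j-k|\neq1$. The equation for $h_{21}$ prescribes $(i\Omega-A)h_{21}+\ell q$. As $i\Omega$ is simple, it determines $\ell$, and it determines $h_{21}$ up to a multiple of $q$. By Proposition \ref{prop:cubic}, $\re\ell<0$.

Near $\bar\mu$, write a solution as $\bar\mu+h(\alpha,\overline\alpha)+Y$, with $Y$ in the spectral subspace complementary to $q,\overline q$. By \eqref{eq:normal}, both $\dot\alpha-i\Omega\alpha-\ell|\alpha|^2\alpha$ and $\dot Y-AY$ are
\[
O\big(|\alpha|^4+|\alpha|\|Y\|+\|Y\|^2\big).
\]
Choose on this subspace an equivalent norm $\|\cdot\|'$ for which $e^{tA}$ contracts at a rate $c_2>0$. Near $\bar\mu$, the upper right derivative of $U=|\alpha|+\|Y\|'$ is at most
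\[
\tfrac12\re\ell\,|\alpha|^3-\tfrac12c_2\|Y\|'\leq-c_3U^3
\]
for some $c_3>0$. This proves the last assertion. \qed

\subsection{Proofs of Theorems \ref{th:escape} and \ref{th:cov}}

\begin{proof}[Proof of Theorem \ref{th:escape}]
Let $(m_t)$ be stationary and $X_t=m_t-\bar\mu$. Use the spectral decomposition $X=2\re(Zq)+Y$, where $q$ is a unit eigenvector for $z_\gamma$. Thus $Z$ is a continuous linear form and $Z(AX)=z_\gamma Z(X)$. For $\gamma$ close to $\gamma_*$, the projections are uniformly bounded, and there is $t_1\geq1$ with $\|e^{t_1A}Y\|\leq\|Y\|/4$. On the event \eqref{eq:noise}, Gronwall's lemma gives
\begin{equation}\label{eq:lin}
\|X_{t+s}-e^{sA}X_t\|\leq C(\|X_t\|^2+\zeta)\qquad(s\leq t_1,\ t+s\leq N^2)
\end{equation}
whenever $\|X_t\|$ is small. In the first three steps, $C$ does not depend on $\gamma$. We fix $\eta_1>0$ small in terms of these constants.

\emph{Step 1: trapping.} By Theorem \ref{th:unstable} and continuity in $\gamma$, there are $\eta_0,t_0>0$ and $\gamma^*>\gamma_*$ with the following property for $\gamma\in(\gamma_*,\gamma^*)$. A mean-field solution that starts within $\eta_0$ of $\bar\mu$ stays within $\eta_1/2$ of it up to time $t_0$, and is within $\eta_0/2$ at time $t_0$. Fix such a $\gamma$, and let $\chi=\re z_\gamma>0$.

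Let $\mathcal E$ be the event that \eqref{eq:noise} holds and $\|X_0\|\leq\eta_0$. Apply Gronwall's lemma on successive intervals of length $t_0$. For large $N$, this shows that $\|X_t\|\leq\eta_1$ for all $t\leq N^2$ on $\mathcal E$.

\emph{Step 2: the unstable modes dominate.} On $\mathcal E$, \eqref{eq:lin} gives
\begin{align*}
\|Y_{t+t_1}\|&\leq\tfrac14\|Y_t\|+\tfrac18(|Z_t|+\|Y_t\|)+C\zeta,\\
|Z_{t+t_1}|&\geq|Z_t|-\tfrac18(|Z_t|+\|Y_t\|)-C\zeta .
\end{align*}
So $\|Y_{t+t_1}\|-|Z_{t+t_1}|\leq\frac12(\|Y_t\|-|Z_t|)+2C\zeta$. Iterating, we get
\begin{equation}\label{eq:cone}
\|X_t\|\leq C(|Z_t|+\zeta)
\end{equation}
for all $t\in[N,N^2]$ on $\mathcal E$.

\emph{Step 3: no return.} On $\mathcal E$, for such $t$ and for $s\leq1$, \eqref{eq:lin} and \eqref{eq:cone} give
\[
|Z_{t+s}|\geq\big(e^{\chi s}-C|Z_t|\big)|Z_t|-C\zeta,\qquad\text{where }C|Z_t|\leq\tfrac12 .
\]
Take $\eta>0$ with $3C\eta\leq(e^\chi-1)/2$. Consider separately the cases $|Z_t|\leq3\eta$ and $|Z_t|>3\eta$. In both, $|Z_t|\geq\eta$ implies $|Z_{t+1}|\geq\eta$ and $|Z_{t+s}|\geq\eta/3$, when $N$ is large. Hence, once $|Z|$ reaches $\eta$ after time $N$, it stays above $\eta/3$ until time $N^2$.

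\emph{Step 4: the carr\'e du champ.} Let $\tau$ be the first time $t\geq N$ at which $|Z_t|\geq\eta$ or \eqref{eq:cone} fails. We have
\[
\cL|Z|^2=2\re(\overline Z\,\cL Z)+\Gamma Z,
\]
where $\Gamma Z$ is the sum, over all transitions, of the rate times the squared modulus of the jump of $Z$.

The measures $\ee_{w-1}-\ee_w$ span a dense subspace of $\cX$, so $Z(\ee_{w-1}-\ee_w)\neq0$ for some $w\geq1$. If $\eta$ is small, then $m_t(w)\geq\bar\mu(w)/2>0$ for $t\in[N,\tau)$. The services in state $w$ alone give $\Gamma Z\geq c_4/N$, with $c_4>0$. Moreover, $\cL Z=z_\gamma Z+O(\|X\|^2+1/N)$. For small $\eta$ and large $N$, we obtain on $[N,\tau)$
\[
\cL|Z|^2\geq2\chi|Z|^2-C|Z|^3-C|Z|N^{-4/5}+\frac{c_4}N\geq\frac{c_4}{2N}.
\]
The variable $|Z_\tau|$ is bounded when $\tau>N$. Indeed, just before $\tau$, every occupied state $w'$ satisfies $e^{\theta w'}\leq CN$. Dynkin's formula then gives $\E[\tau-N]\leq CN$, so $\p(\tau>N^{3/2})\to0$.

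\emph{Step 5: conclusion.} Choose $\eta_*\leq\eta_0$ such that $\|X\|\leq\eta_*$ implies $|Z|<\eta/3$. Let $\mathcal E_j=\{\|X_{jN^{3/2}}\|\leq\eta_*\}$. By the previous steps, $\p(\mathcal E_0\cap\mathcal E_j)\to0$ for each fixed $j\geq1$. By stationarity, the events $\mathcal E_0,\dots,\mathcal E_p$ have the same probability, and their pairwise intersections have vanishing probability. So $\limsup_N\p(\mathcal E_0)\leq1/(p+1)$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cov}]
By exchangeability,
\[
\var\big(s_k(m_\infty^{(N)})\big)=\cov(\un_{L_1\geq k},\un_{L_2\geq k})+O(1/N).
\]
Suppose the theorem is false. Along a subsequence, every $s_k(m^{(N)}_\infty)$ then converges in probability to a constant. Hence every $\lambda_k(m^{(N)}_\infty)$ converges to a constant $\lambda_k^\infty$. By the moment bound, $\lambda_k^\infty\to0$ as $k\to\infty$.

Let $B$ be the generator of a single queue with the arrival rates $\lambda_k^\infty$. It is bounded. By Foster's criterion, it has an invariant law $\nu$ which attracts every initial law.

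For the stationary process, $F(m_t)-m_tB$ tends to $0$ in $\ell^1$, in mean. By \eqref{eq:noise} and Duhamel's formula, $m_t-m_0e^{tB}\to0$ in $\ell^1$, in probability, for each fixed $t$. The convergence of $\mu e^{tB}$ to $\nu$ is uniform on the sets $\{\mu(V)\leq C\}$. It follows that $m_\infty^{(N)}\to\nu$ in probability, first in $\ell^1$, and then for $\|\cdot\|$ by the moment bound.

Therefore $\lambda_k(\nu)=\lambda_k^\infty$ and $F(\nu)=\nu B=0$. So $\nu=\bar\mu$, which contradicts Theorem \ref{th:escape}.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
By the law of large numbers, $m_0\to\bar\mu$. Lemma \ref{lem:noise} and Gronwall's lemma give $m_t\to\bar\mu$ in probability for each $t$. The other order of limits is given by ergodicity and Theorem \ref{th:escape}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contraction}]
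This is the variance argument of \cite{CT}. Let $(S_t)$ be the semigroup of $(m_t)$. The function $s_k$ is $1$-Lipschitz. Under the stated contraction, $S_ts_k$ would be $Ce^{-\varrho t}$-Lipschitz, so that $\Gamma S_ts_k(m)\leq C'e^{-2\varrho t}m(V)/N$. Then
\[
\var\big(s_k(m_\infty^{(N)})\big)=\int_0^\infty\E\big[\Gamma S_ts_k(m_\infty^{(N)})\big]\,dt=O(1/N)
\]
uniformly in $k$. This contradicts Theorem \ref{th:cov}.
\end{proof}

\section{The linearized equation}\label{sect:linear}

From now on, $N$ plays no role. All estimates are taken as $d\to\infty$, uniformly in $\gamma$, and constants do not depend on $d$. A quantity is \emph{negligible} if it is $O(d^{-p})$ for every $p$, and $X\equiv X'$ means that $X-X'$ is negligible. For instance, $\varepsilon\equiv0$, $r^{-1/2}\equiv0$ and $\lambda\equiv1$.

\subsection{Formal solutions}

To treat the linear and cubic expansions together, we let the unknowns take values in one of the two algebras
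\[
\cA=\C[\alpha]/(\alpha^2)\qquad\text{or}\qquad\cA=\C[\alpha,\beta]/(\alpha^3,\beta^2).
\]
The norm $|X|$ is the sum of the moduli of the coefficients. We write $X=\bar X+\delta X$, where $\bar X$ is the constant term. Any product of four elements without constant term vanishes.

Let $\partial$ be a derivation of $\cA$ which does not lower degrees and satisfies
\[
\|\partial\|\leq r^C,\qquad \|e^{-t\partial}\|\leq e^{40t/r}\quad(t\geq0).
\]
We set $X(t)=e^{t\partial}X$. A \emph{formal solution} with source $c\in\cA$, where $\bar c=0$, is an element $\mu=\bar\mu+\delta\mu$ such that the coefficients of $\delta\mu$ lie in the complexification of $\cX$ and
\begin{equation}\label{eq:formal}
\partial\mu=F(\mu)+c\,(\ee_r-\ee_0),\qquad |c|+\sum_{k\geq1}|\delta s_k|\leq1 .
\end{equation}
The source represents extra arrivals at empty queues, so we now set $b_0=\lambda+c$. Define
\[
x=1-s_1,\qquad y=1-s_2,\qquad Q=\sum_{k\geq1}s_k .
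\]
The rate of departures from queues of length $k$ is $D_k=r\mu((k-1)r+1)$. The rate at which services begin with $k$ jobs present is $a_1=b_0-b_1+D_2$ for $k=1$, and $a_k=D_{k+1}$ for $k\geq2$. Let $D=\sum_kD_k$ and $a=\sum_ka_k$. From $\partial s_k=b_{k-1}-b_k-D_k$ we get
\begin{gather}
a_1=b_0-b_2+\partial y,\qquad a_k=b_k-b_{k+1}-\partial s_{k+1}\quad(k\geq2),\label{eq:a}\\
\partial x=D_1-b_0+b_1,\qquad a=D-\partial x,\qquad \partial Q=b_0-D .\label{eq:x}
\end{gather}

Let $g$ be the density of a service time, $H(t)=\int_t^\infty g$, and $G(z)=(1+z/r)^{-r}$ its Laplace transform. Let $P_{jk}(s,t)$ solve the forward equation of the pure birth process with the $\cA$-valued rates $\lambda_k(t)$. Decomposing according to the beginning of the current service, that is, by variation of constants, we have
\begin{equation}\label{eq:renewal}
\mu(kr-i)=\sum_{j\geq1}\int_0^\infty e^{-rt}\frac{(rt)^i}{i!}\,a_j(-t)P_{jk}(-t,0)\,dt\qquad(k\geq1,\ 0\leq i<r).
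\end{equation}
Thus $D_k$ and $s_k-s_{k+1}$ are given by the same integrals with the weights $g(t)$ and $H(t)$. In particular,
\begin{equation}\label{eq:main}
D=G(\partial)a,\qquad (G(\partial)-1)a=\partial x,\qquad 1-x=\int_0^\infty H(t)a(-t)\,dt .
\end{equation}
For the lowest lengths, $P_{11}=e^{-\int_s^t\lambda_1}$, $P_{22}=e^{-\int_s^t\lambda_2}$, and
\begin{equation}\label{eq:J}
P_{11}+P_{12}=P_{22}\big(1+J(s,t)\big),\qquad J(s,t)=\int_s^t\lambda_2(\tau)\,e^{-\int_s^\tau(\lambda_1-\lambda_2)}\,d\tau .
\end{equation}
Let $\tilde g$ be the gamma density of shape $r$ and rate $r+\bar\lambda_1$. Then $e^{-\bar\lambda_1t}g(t)=\varepsilon\tilde g(t)$, and so
\begin{equation}\label{eq:D1}
D_1=\varepsilon\int_0^\infty\tilde g(t)\,a_1(-t)\exp\Big(-\int_{-t}^0\delta\lambda_1\Big)dt .
\end{equation}

The next lemma is where the contraction dominates the interaction.

\begin{lem}[Long queues]\label{lem:long}
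For a formal solution, $\sum_{k\geq3}(|s_{k+1}|+|a_k|+|b_k|)\equiv0$. Moreover,
\begin{equation}\label{eq:s3}
s_3\equiv\sum_{j=1}^2\int_0^\infty H(t)\,a_j(-t)\,\Pi_j(t)\,dt,\qquad
\Pi_j(t)=1-e^{-\int_{-t}^0\lambda_2}\big(1+\un_{j=1}J(-t,0)\big).
\end{equation}
\end{lem}

\begin{proof}
Taylor expansions in $\cA$ stop at order three, so $|\lambda_k|+|b_k|\leq Cd^4\bar s_k^{\,d-4}$ for $k\geq1$. For the same reason, the expansion of $P$ around the Markov kernel with rates $\bar\lambda_k$ gives $\sum_k|P_{jk}(-t,0)|\leq d^Ce^t$. By \eqref{eq:a} and \eqref{eq:renewal}, $\sum_w|\mu(w)|\leq r^C$.

For $w>3r$, the tails $S_w=\mu([w,\infty))$ satisfy
\[
\partial S_w-r(S_{w+1}-S_w)=\sum_{w'=w-r}^{w-1}\lambda_{\lceil w'/r\rceil}\,\mu(w').
\]
Only lengths at least three occur on the right. By the contraction in Lemma \ref{lem:contraction}, the operator on the left has an inverse of norm at most $(\rho-40/r)^{-1}\leq r$. Since $e^{\theta r}\leq2$, \eqref{eq:fixed} gives
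\[
\sum_{w>3r}e^{\theta w}|S_w|\leq r^C\sup_{k\geq3}2^k|\lambda_k|\leq r^{C'}(7/d)^{d-4}.
\]
As $\log r\sim d/\log d$, this is smaller than any fixed negative power of $r$. With \eqref{eq:a}, it proves the first claim. The second follows from \eqref{eq:renewal} and \eqref{eq:J}.
\end{proof}

Now suppose that $\alpha$, and $\beta$ if present, are given nonzero integer \emph{frequencies}, and that frequencies add under products. Let $\partial_0$ multiply a monomial of frequency $n$ by $2\pi in$. Let $\langle X\rangle$ be the part of $X$ of frequency zero.

\begin{lem}[Almost periodic solutions]\label{lem:periodic}
Consider a formal solution with $\|\partial\|\leq d^C$, $\partial\equiv\partial_0$ and $c\equiv0$. Then $|x|\leq d^C(\varepsilon+|c|)$, and, with $J=J(0,1)$,
\begin{equation}\label{eq:periodic}
\varepsilon^{-1}D_1\equiv e^{-\langle\delta\lambda_1\rangle}a_1,\qquad a\equiv a_1\big(e^{\langle\lambda_2\rangle}-J\big).
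\end{equation}
\end{lem}

\begin{proof}
Consider the function integrated against $\tilde g$ in \eqref{eq:D1}, and those integrated against $g$ in the formulas for $D_1$ and $D_2$. Their derivatives are bounded by $d^Ce^t$, and $\int|t-1|e^t(g+\tilde g)\,dt\equiv0$. We may therefore evaluate them at $t=1$. Also, $e^{-\partial}\equiv1$ and $\int_0^1e^{-t\partial}dt\equiv\langle\cdot\rangle$. This gives the first relation in \eqref{eq:periodic}, and also
\[
D_1+D_2\equiv e^{-\langle\lambda_2\rangle}(a_1+a_2+a_1J).
\]

By \eqref{eq:x}, $\partial x+\lambda(1-(1-x)^d)=D_1-c$. The linear part of this equation is $\partial+d\lambda^d$, whose inverse has norm $O(1/d)$. Solving degree by degree gives the bound on $x$.

Finally, $a_1=D_1+D_2-\partial x\equiv D_1+D_2$ and $a\equiv a_1+a_2$. The second relation follows.
\end{proof}

\subsection{The spectrum}

For an integer $n\neq0$ and $\sigma\in\C$, set
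\[
z_n(\sigma)=2\pi in\Big(1-\frac\varepsilon d\Big)+\frac{2\pi^2}{r}\,\sigma,\qquad
\sigma_n=-n^2+\frac{\gamma}{2\pi}\,\frac{in}{1+in}.
\]
Then $\sigma_1=-1+\gamma(1+i)/(4\pi)$, and $\re\sigma_n\leq-2$ for $|n|\geq2$.

\begin{prop}[Spectrum of $A$]\label{prop:spectrum}
For large $d$, the operator $A$ has exactly one eigenvalue in the disc $\{z_1(\sigma):|\sigma|\leq2\}$. It is algebraically simple and equals $z_1(\sigma_1+o(1))$. Apart from this eigenvalue and its conjugate, the spectrum lies in $\{\re z<0\}$.
\end{prop}

\begin{proof}
\emph{Step 1: a priori estimates.} Note that $\|A\|\leq r^C$. Let $(q,c)\neq0$ solve
\begin{equation}\label{eq:source}
(z-A)q=c\,(\ee_r-\ee_0),\qquad \re z\geq-40/r,\quad|z|\leq r^C .
\end{equation}
Consider $\bar\mu+\alpha q$ in the first algebra, with $\partial\alpha=z\alpha$ and source $c\alpha$. We identify each $\delta X$ with its coefficient. If $c$ and all the $\delta s_k$ vanished, then \eqref{eq:a} and \eqref{eq:renewal} would give $q=0$. So we may assume $|c|+\sum_k|\delta s_k|=1$, and we have a formal solution.

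By \eqref{eq:fixed}, \eqref{eq:a} and $\lambda_2=(b_2-b_3)/(s_2-s_3)$,
\begin{equation}\label{eq:var}
\begin{gathered}
\delta a_1=c+(z+2\pi+o(1))\,\delta y,\qquad|\delta a_2|\leq C(1+|z|),\\
\delta\lambda_2=-2\pi\,\delta y+o(1),\qquad|\delta\lambda_1|\leq Cd^2 .
\end{gathered}
\end{equation}

We now linearize \eqref{eq:s3}. The functions $\bar\Pi_j$ vanish at $0$ and have derivative between $0$ and $\bar\lambda_2=O(1/d)$. An integration by parts gives
\[
\int_0^\infty H(t)\bar\Pi_j(t)e^{-zt}\,dt=O\Big(\frac1{d(1+|z|)}\Big).
\]
So the terms containing $\delta a_1$ or $\delta a_2$ are $O(1/d)$. Next,
\[
|\delta J(-t,0)|\leq Ce^t\big(|\delta\lambda_2|/\bar\lambda_1+\bar\lambda_2|\delta\lambda_1|/\bar\lambda_1^2\big)=O(e^tu^2/d).
\]
What remains is the variation of $e^{-\int\lambda_2}$. Since $\bar a_1+\bar a_2\to1$ and $H\to\un_{[0,1]}$, we obtain
\begin{equation}\label{eq:K}
\delta s_3=-2\pi K(z)\,\delta y+o(1),\qquad K(z)=\int_0^1(1-t)e^{-zt}\,dt .
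\end{equation}
The function $K$ is bounded. Using the normalization, and then $\lambda_1=(b_1-b_2)/(y-x)$, we see that
\begin{equation}\label{eq:y}
\delta x\equiv0\ \text{ and }\ c\equiv0\quad\Longrightarrow\quad|\delta y|\geq1/C\ \text{ and }\ \delta\lambda_1=-(1+o(1))(d/u)^2\,\delta y .
\end{equation}
Finally, \eqref{eq:x} and \eqref{eq:D1} give
\begin{equation}\label{eq:dx}
(z+d\lambda^d)\,\delta x=\delta D_1-c,\qquad|\delta D_1|\leq C\varepsilon(|z|+d^2).
\end{equation}

\emph{Step 2: an eigenvalue with $\re z\geq0$ is close to $2\pi in$, with $n\neq0$.} Let $c=0$ and $\re z\geq0$. By \eqref{eq:dx}, $|\delta x|\leq C\varepsilon d\leq Cd^3/r$, so \eqref{eq:y} applies. By \eqref{eq:K},
\[
\delta Q=-(1+2\pi K(z)+o(1))\,\delta y .
\]
We have $\re K(i\omega)=(1-\cos\omega)/\omega^2\geq0$, and so $\re K(z)\geq0$ by the maximum principle. Hence $|\delta Q|\geq1/C$.

The last identity in \eqref{eq:main}, together with $G(z)\delta a=\delta D=-z\,\delta Q$, gives
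\begin{equation}\label{eq:Q}
\big(G(z)^{-1}-1\big)\,\delta Q=\delta x .
\end{equation}
This also holds at $z=0$. Thus $|G(z)^{-1}-1|\leq Cd^3/r$. On the other hand,
\begin{equation}\label{eq:G}
|G(z)|^{-1}\geq(1+|z|^2/r^2)^{r/2}\geq1+|z|^2/(2r).
\end{equation}
So $|z|^2\leq Cd^3$. Then $e^z=1+O(d^3/r)$, and $|z-2\pi in|\leq Cd^3/r$ for some integer $n$.

Suppose $n=0$. Then \eqref{eq:D1}, \eqref{eq:y} and \eqref{eq:dx} give $\delta x=(1+o(1))\varepsilon du^{-2}\delta y$. Equation \eqref{eq:Q} becomes $(1+\pi)z=-(1+o(1))\varepsilon du^{-2}$, which contradicts $\re z\geq0$.

\emph{Step 3: the dispersion relation.} Consider any solution of \eqref{eq:source} with $\delta x\equiv0$, $c\equiv0$ and $|z-2\pi in|\leq Cd^3/r$, where $1\leq|n|\leq d^2$. Apply Lemma \ref{lem:periodic}, giving $\alpha$ the frequency $n$. We get
\[
\varepsilon^{-1}\delta D_1\equiv\delta a_1,\qquad \delta a\equiv(1+O(1/d))\,\delta a_1-\bar a_1\,\delta J .
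\]
By \eqref{eq:J} and \eqref{eq:y},
\[
\delta J=\delta\lambda_2\int_0^1e^{-(\bar\lambda_1-\bar\lambda_2-z)t}\,dt+O(1/d).
\]
This is $O(u/d)$ in all cases, and it equals $-(2\pi+o(1))(u/d)\,\delta y$ when $n$ stays bounded. We insert these estimates, with \eqref{eq:var} and \eqref{eq:dx}, in the identity $(G(z)-1)\,\delta a=z\,\delta x$. This gives
\begin{equation}\label{eq:disp}
G(z)-1=\frac{\varepsilon z}{z+d}\,(1-R)-\frac{zc}{(z+d\lambda^d)\,\delta a},\qquad R=O\Big(\frac1d+\frac u{d|z|}\Big).
\end{equation}
When $n$ stays bounded, $R=\frac ud\big(\frac1{1+in}+o(1)\big)$, because $u\to\infty$.

In that case, write $z=z_n(\sigma)$. Since $(z-2\pi in)^2=o(1/r)$,
\[
G(z)-1=2\pi in\frac\varepsilon d-\frac{2\pi^2}r\big(\sigma+n^2+o(1)\big).
\]
With $\varepsilon u/d^2\sim\gamma/(2r)$, relation \eqref{eq:disp} becomes
\begin{equation}\label{eq:disp2}
2\pi^2\big(\sigma-\sigma_n+o(1)\big)=\Big(\frac{in}{1+in}+o(1)\Big)\frac{rc}{d\,\delta y}.
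\end{equation}

\emph{Step 4: only $n=\pm1$ can occur.} Return to an eigenvalue with $\re z\geq0$. Then $z/(z+d)$ has nonnegative real part and modulus at most $|z|/d$. By \eqref{eq:disp},
\[
\re G(z)\geq1-C(|z|/u+1)/r .
\]
By \eqref{eq:G}, $|G(z)|\leq1-|z|^2/(3r)$. Hence $n$ is bounded, and \eqref{eq:disp2} gives $\sigma=\sigma_n+o(1)$. As $\re\sigma\geq0$, we must have $n=\pm1$. So $z$ lies in the disc of the statement or in its conjugate.

\emph{Step 5: the eigenvalue in the disc.} Let $z$ lie in this disc, and let $(q,c)$ be a normalized solution of \eqref{eq:source}. Here $G(z)\equiv1$ and $\delta a=O(1)$, so $\delta x\equiv0$ by \eqref{eq:main}. Then $c\equiv0$ by \eqref{eq:dx}, and $\delta y\neq0$ by \eqref{eq:y}. Therefore the operator
\[
(q,c)\longmapsto\big((z-A)q-c(\ee_r-\ee_0),\ d\,\delta y\big)
\]
is injective. By Lemma \ref{lem:contraction} it is Fredholm of index zero, so it is invertible.

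Let $(q(z),c(z))$ be the preimage of $(0,1)$. It is holomorphic in $z$. The eigenvalues of $A$ in the disc are the zeros of $c$, and their eigenspaces have dimension one. By \eqref{eq:disp2},
\[
r\,c(z_1(\sigma))=2\pi^2(1-i)(\sigma-\sigma_1)+o(1)
\]
uniformly for $|\sigma|\leq2$. By Rouch\'e's theorem, $c$ has exactly one zero. This zero is simple, and it corresponds to $\sigma=\sigma_1+o(1)$.

At this zero, $q+(z-A)q'=c'(\ee_r-\ee_0)$. Suppose that $q=(z-A)p$ for some $p$. Then $(p+q',c')$ solves \eqref{eq:source}, and subtracting a multiple of $(q,0)$ makes $\delta y=0$. Injectivity gives $c'=0$, which is false. So the eigenvalue is algebraically simple.
\end{proof}

\section{The critical load}\label{sect:critical}

In this section $\gamma=\gamma_*=4\pi+o(1)$, so that $i\Omega=z_1(\sigma)$ with $\sigma=i+o(1)$. In \eqref{eq:normal}, we normalize $q$ by $d\,\delta y=1$ and $h_{21}$ by $\delta y=0$.

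\begin{prop}[The cubic coefficient]\label{prop:cubic}
As $d\to\infty$,
\[
\frac{r\ell}{2\pi^2}\longrightarrow\frac{-1+2i}3 .
\]
In particular, $\re\ell<0$ for large $d$.
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} We work in the second algebra, with frequencies $1$ for $\alpha$ and $-1$ for $\beta$. We do not know yet that the coefficients of $h$ are suitably bounded, so we rescale them. For $p_1,p_2\in(0,1]$, let $\mu=\bar\mu+h(p_1\alpha,p_2\beta)$. By \eqref{eq:normal}, $\partial\mu=F(\mu)$, where
\[
\partial=\Big(1-\frac\varepsilon d\Big)\partial_0+\frac{2\pi^2}r\,T
\]
and $T$ is the derivation defined by
\[
T\alpha=\sigma\alpha+l\,\alpha^2\beta,\qquad T\beta=-\sigma\beta,\qquad l=p_1p_2\,\frac{r\ell}{2\pi^2}.
\]

Define the \emph{size} of a coefficient of $\delta\mu$ as the corresponding value of $d|\delta s_2|+\sqrt d\sum_{k\neq2}|\delta s_k|$. By Step 5 of the previous proof, $q$ has size $1+o(1)$. Take $p_1$ maximal such that the coefficient of $\alpha^2$ has size at most $1$. Then take $p_2$ maximal such that $|l|\leq1$ and the coefficients of $\alpha\beta$ and $\alpha^2\beta$ have size at most $1$.

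For large $d$, $\mu$ is a formal solution with $c=0$, and Lemmas \ref{lem:long} and \ref{lem:periodic} apply. The element $v=d\,\delta y$ is bounded.

\emph{Step 2: the rates.} Since $x\equiv0$ and $s_3=o(1)$, we have
\[
db_2=2\pi e^{-v}+o(1),\qquad d\lambda_2=2\pi e^{-v}+o(1),\qquad \lambda_1\equiv\frac{d-db_2}{u+v}.
\]
Hence $\delta\lambda_1=-du^{-2}(v+o(1))$, which is $O(\bar\lambda_1/u)$. The integrand of $J=J(0,1)$ is therefore
\[
d^{-1}\big(2\pi e^{-v}+o(1)+O(\tau)\big)\,e^{-\bar\lambda_1\tau}\,\big(1+O((1+\bar\lambda_1\tau)^3/u)\big).
\]
Integrating, and using \eqref{eq:a}, we get
\begin{equation}\label{eq:Ja}
J=\frac u{d^2}\big(2\pi e^{-v}+o(1)\big),\qquad a_1=1+\frac1d\big(\partial_0v-2\pi e^{-v}+o(1)\big).
\end{equation}
In the same way, $|\Pi_j(t)|\leq Ce^t/d$. As $a_1$ and $a_2$ are bounded, \eqref{eq:s3} gives $s_3=O(1/d)$. So the size of each coefficient of $\delta\mu$ is the modulus of the same coefficient of $v$, up to $o(1)$.

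\emph{Step 3: frequency zero.} The derivation $\partial$ preserves frequencies and vanishes on $1$ and $\alpha\beta$. By \eqref{eq:x} and \eqref{eq:main}, $1-\langle x\rangle=\langle a\rangle=\langle D\rangle=\lambda$. Thus $\langle x\rangle=\bar x$.

Let $E=e^{-\langle\delta\lambda_1\rangle}=1-\langle\delta\lambda_1\rangle$. Since $|x|\leq d^C\varepsilon$, \eqref{eq:x} and \eqref{eq:periodic} give
\begin{equation}\label{eq:xE}
\varepsilon^{-1}(d+\partial)x\equiv Ea_1 .
\end{equation}
Taking the part of frequency zero, we find $E\langle a_1\rangle\equiv\bar a_1$. By \eqref{eq:Ja}, $E=1+O(1/d)$. The formula for $\delta\lambda_1$ then gives $\langle v\rangle=o(1)$.

\emph{Step 4: the other frequencies.} Write $X^\circ=X-\langle X\rangle$, and define $f$ by $a^\circ=2\pi f/d$. By \eqref{eq:periodic} and \eqref{eq:Ja},
\[
f=\frac{\partial_0v}{2\pi}-(e^{-v})^\circ+o(1).
\]
Also, $Ea_1\equiv Ee^{-\langle\lambda_2\rangle}(a+a_1J)$. The factor $Ee^{-\langle\lambda_2\rangle}$ has frequency zero and equals $1+O(1/d)$. Since $u\to\infty$,
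\[
(Ea_1)^\circ=a^\circ+\frac u{d^2}\big(2\pi(e^{-v})^\circ+o(1)\big).
\]
Now \eqref{eq:xE} and $\varepsilon u/d^2\sim2\pi/r$ give
\[
\partial x=\frac\varepsilon d\,\partial_0a^\circ+\frac{4\pi^2}{rd}\big(\partial_0e^{-v}+o(1)\big).
\]
On the other hand, $T$ commutes with $\partial_0$ and $e^{\partial_0}=1$, so
\[
G(\partial)-1=\frac\varepsilon d\,\partial_0-\frac{2\pi^2}r\,T+\frac{\partial_0^2}{2r}+o(1/r).
\]
By \eqref{eq:main}, $(G(\partial)-1)a^\circ=\partial x$, and the terms in $\varepsilon/d$ cancel. For the parts of frequency $n\neq0$, we are left with
\begin{equation}\label{eq:limit}
(T+n^2)f=-2in\,e^{-v}+o(1),\qquad f=in\,v-e^{-v}+o(1).
\end{equation}

\emph{Step 5: solving \eqref{eq:limit}.} By Step 3 and the normalization of $h_{21}$,
\[
v=p_1\alpha+p_2\beta+v_2\alpha^2+o(1)
\]
for some bounded $v_2$. Up to $o(1)$, the coefficients of $\alpha$, $\alpha^2$ and $\alpha^2\beta$ in $e^{-v}$ are
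\[
-p_1,\qquad \tfrac12p_1^2-v_2,\qquad \kappa:=p_2\big(v_2-\tfrac12p_1^2\big).
\]

The coefficient of $\alpha^2$ in \eqref{eq:limit} gives
\[
(4+2i)\big((1+2i)v_2-\tfrac12p_1^2\big)=-4i\big(\tfrac12p_1^2-v_2\big)+o(1).
\]
Hence $v_2=-p_1^2(1+2i)/6+o(1)$. Its modulus is at most $\sqrt5/6+o(1)$, so the constraint defining $p_1$ is not active. Therefore $p_1=1$ for large $d$, and $\kappa=-p_2(2+i)/3+o(1)$.

The coefficients of $\alpha$ and $\alpha^2\beta$ in $f$ are now $1+i$ and $-\kappa$, up to $o(1)$. The coefficient of $\alpha^2\beta$ in \eqref{eq:limit} gives
\[
(1+i)\,l-(1+i)\kappa=-2i\kappa+o(1).
\]
So $l=-i\kappa+o(1)=p_2(-1+2i)/3+o(1)$. Its modulus is at most $\sqrt5/3+o(1)$, and the coefficients of $\alpha\beta$ and $\alpha^2\beta$ have size $o(1)$. None of the constraints defining $p_2$ is active, so $p_2=1$ for large $d$. This proves the proposition.
\end{proof}

\end{document}
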